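\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sse}{\subseteq}
\newcommand{\Learn}{\textsc{Learn}}
\newcommand{\Sell}{\textsc{Sell}}

\title{A Truthful $O(r)$-Approximation for Combinatorial Auctions\\ with Restricted Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bidder with a \emph{hypergraph-$r$ valuation} puts nonnegative weights on sets of at most $r$ goods, and values a bundle at the total weight of the sets it contains. Abraham, Babaioff, Dughmi and Roughgarden proposed this model of restricted complements. They gave an $r$-approximation algorithm for welfare maximization, and a truthful-in-expectation mechanism with the much weaker ratio $O(\log^r m)$, where $m$ is the number of goods.

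We close this gap up to a constant factor, by giving a mechanism with the following properties.
\begin{enumerate}
\item Its approximation ratio is $O(r)$, with no dependence on the number of goods or bidders. Unless $NP\sse BPP$, no polynomial-time algorithm achieves $o(r)$, even without incentive constraints.
\item It is universally truthful.
\item Its running time is polynomial in the input size, even when $r$ is not a constant.
\end{enumerate}
\end{abstract}

\section{Introduction}

A \emph{combinatorial auction} sells a set $M$ of $m$ indivisible goods to $n$ bidders. Bidder $i$ privately knows a monotone \emph{valuation} $v_i:2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. The seller looks for disjoint bundles $S_1,\dots,S_n$ of maximum \emph{welfare} $\sum_i v_i(S_i)$. When goods may complement one another arbitrarily, this problem is hard to approximate within a polynomial factor~\cite{LOS}.

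Abraham, Babaioff, Dughmi and Roughgarden~\cite{ABDR} suggested bounding the size of the complements. A \emph{hypergraph-$r$ valuation} is given by a list of nonempty sets $e\sse M$ of size at most $r$, with weights $w_e\ge0$, and
\[
v(S)=\sum_{e\sse S}w_e .
\]
For such bidders they gave an $r$-approximation algorithm, which is not truthful. For constant $r$ they also gave a truthful-in-expectation mechanism with ratio $O(\log^r m)$. The distance between these two bounds raises two questions, the second of which is asked in~\cite{ABDR}.
\begin{enumerate}
\item Can a polynomial-time truthful mechanism have a ratio that depends on $r$ alone, even for $r=2$?
\item Can it do as well as algorithms that ignore incentives?
\end{enumerate}

\subsection{Our Results}

We answer the first question affirmatively, and the second affirmatively up to a constant factor.

\begin{theorem}\label{t:main}
There is an absolute constant $c$ such that, for every $r\ge 1$, there is a universally truthful mechanism for bidders with hypergraph-$r$ valuations whose expected welfare is at least a $1/(cr)$ fraction of the optimum. Its running time is bounded by a fixed polynomial in the input size.
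\end{theorem}

Linear dependence on $r$ is necessary. The case of one edge per bidder contains $r$-dimensional matching. For every $\gamma>0$ and all large $r$, that problem has no polynomial-time $r/(12+\gamma)$-approximation unless $NP\sse BPP$~\cite{LST}, and the constant $12$ was recently improved to $4$~\cite{HM}.

Informally, call a market \emph{thick} if its configuration linear program keeps a constant fraction of its value when no bidder may be served with probability above roughly $r^{-1/7}$. Otherwise call it \emph{thin}. The proof has three parts.
\begin{enumerate}
\item We give an algorithm that learns item prices from a small sample of bidders (Section~\ref{s:learn}). It needs no estimate of the scale of the valuations, and its sample size does not depend on $m$.

\item We give a posted-price mechanism for thick markets (Section~\ref{s:thick}). With complements, the sale of a few goods can wipe out the demand for many others, so prices must be relearned often. Heavier competition calls for more frequent relearning, but also makes smaller samples sufficient. We balance the two effects in a recursion that divides the supply of each good among its levels. The losses of the levels form a geometric series, which is why the ratio does not grow with $m$ or $n$.

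\item We give a mechanism for thin markets (Section~\ref{s:thin}). Here inexpensive base prices leave only $O(r^{1/7})$ bidders interested in each good, in expectation. We serve about a $1/r$ fraction of the bidders, at balanced prices estimated from the others. A later buyer may displace an earlier one, and monotonicity of demand lets us do this truthfully.
\end{enumerate}
The final mechanism tosses a coin between the last two (Section~\ref{s:main}).

\subsection{Related Work}

The closest work is~\cite{ABDR}. We know of no published improvement of its $O(\log^r m)$ bound for constant $r\ge 2$. Feige et al.~\cite{FFIILS} generalized the model to maxima of hypergraph-$r$ valuations. They gave an $(r+1)$-approximation algorithm, and a bound of $2r$ on the price of anarchy of simultaneous first-price auctions. Feldman, Gravin and Lucier~\cite{FGL} and D\"utting et al.~\cite{DFKL} obtained truthful $O(r)$-approximations for that class, assuming that valuations are drawn independently from known distributions. We assume no prior.

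For complement-free bidders, prior-free mechanisms that learn prices from a random sample go back to Dobzinski, Nisan and Schapira~\cite{DNS}. Following~\cite{AS}, Rubinstein and Singla~\cite{RS} recently reached the ratio $O(\log\log m)$ for XOS bidders.

Several of our ingredients come from earlier work. Multiplicative price updates appear in~\cite{BGN,KV,DJSW}. Learning prices from fresh samples, posting a random iterate, and perturbing it are all used in~\cite{RS}. Setting prices as quantiles of demand is in the spirit of~\cite{DKLRS}. The balanced prices of Section~\ref{s:thin} follow~\cite{FGL,DFKL}. Solving a linear program on a sample together with one new bidder is an idea of Kesselheim et al.~\cite{KRTV}. Displacing an earlier buyer at a premium comes from online algorithms with cancellations~\cite{BHK}. Monotonicity of supermodular demand is due to Topkis~\cite{Topkis}, and its polynomial-time computability for hypergraph valuations was observed in~\cite{ABDR}.

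\section{Mechanism Design Preliminaries}

Bidders have quasi-linear utilities, and the bound $r\le m$ is public. A mechanism is \emph{universally truthful} if, for every outcome of its coins and all reports of the other bidders, reporting the true valuation maximizes a bidder's utility. Our mechanisms have the following form. Once the coins and the other reports are fixed, a bidder faces a fixed menu of bundles at nonnegative prices, which includes the empty bundle at price $0$. She receives a best bundle according to her report. Every such mechanism is universally truthful and individually rational.

\subsection{Demand Oracles and Hypergraph Valuations}

For $x\in\mathbb{R}^M$ we write $x(S)=\sum_{j\in S}x_j$. Let $\partial v(T)$ be the vector of marginals $\partial_jv(T)=v(T)-v(T\sm\{j\})$, which vanish for $j\notin T$. We use only two properties of a hypergraph-$r$ valuation: it is supermodular, and
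\begin{equation}\label{eq:rank}
\sum_{j}\partial_jv(T)\le r\,v(T)\qquad\text{for all }T.
\end{equation}
From now on, every valuation is assumed to have both. Supermodularity gives
\begin{equation}\label{eq:sup}
v(T\sm X)\ge v(T)-\sum_{j\in X}\partial_jv(T),\qquad\quad \partial v(S)\le\partial v(T)\ \text{ for }S\sse T.
\end{equation}
We write $v'\preceq v$ if $v-v'$ is monotone. In that case $v'\le v$ and $\partial v'\le\partial v$. The zero valuation and the valuation $S\mapsto v(S\sm X)$ are two examples of such a $v'$.

A \emph{cost} is a monotone submodular function $C$ with $C(\emptyset)=0$, for example a nonnegative price vector. The maximizers of a supermodular function $f$ are closed under intersection, and $D(f)$ denotes the smallest one. It can be computed with polynomially many evaluations of $f$~\cite{GLS}. A bidder with valuation $v$ who is charged $C(S)/\lambda$ for a bundle $S$ maximizes her utility at $D(\lambda v-C)$. We call $\lambda$ her \emph{multiplier}.

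\begin{lemma}[\cite{Topkis}]\label{l:mono}
If $f$ and $g$ are supermodular and $f-g$ is monotone, then $D(g)\sse D(f)$.
\end{lemma}
\begin{proof}
Let $S=D(g)$ and $T=D(f)$. Then
\[
g(S)-g(S\cap T)\le f(S)-f(S\cap T)\le f(S\cup T)-f(T)\le0 .
\]
So $S\cap T$ maximizes $g$, and $S\sse T$ by minimality.
\end{proof}

Thus demand shrinks when the multiplier drops, when a cost is added, or when $v$ is replaced by some $v'\preceq v$. The next lemma says that a slightly larger multiplier compensates for small changes of the last two kinds.

\begin{lemma}\label{l:robust}
Let $v'\preceq v$, let $C$ be a cost and $P\ge0$ a price vector, and let $1\le\lambda\le2$ and $0<\sigma<\lambda$. Put $T=D((\lambda-\sigma)v-C)$ and $S=D(\lambda v'-C-P)$. Then
\[
v'(S)\ge v(T)-\frac{2L}{\sigma},\qquad\text{where}\quad L=v(T)-v'(T)+\sum_j\min\{P_j,\partial_jv(T)\}.
\]
\end{lemma}
\begin{proof}
Compare $S$ with the bundle $\{j\in T:P_j\le\partial_jv(T)\}$. By~\eqref{eq:sup},
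\[
\lambda v'(S)-C(S)\ge\lambda v(T)-C(T)-2L.
\]
By the optimality of $T$ and $v'\le v$, we have $(\lambda-\sigma)v'(S)-C(S)\le(\lambda-\sigma)v(T)-C(T)$. Subtract the second inequality from the first.
\end{proof}

\subsection{Benchmarks and Parameters}

For $0<\theta\le1$ and a supply vector $B\ge0$, let $F(\theta,B)$ be the maximum of $\sum_i\E[v_i(O_i)]$ over random bundles $O_i$ with
\[
\Pr[O_i\ne\emptyset]\le\theta\ \text{ for every bidder }i,\qquad\sum_i\Pr[j\in O_i]\le B_j\ \text{ for every good }j.
\]
The value of the configuration linear program is $F(1,\one)$. We write $\LP$ for this value on the original instance. It is at least the optimal welfare, and an optimal solution can be computed with polynomially many demand queries~\cite{BN}.

After increasing $r$ by at most a constant factor, we may assume that $\eps_0=r^{-1/56}$ is a power of $1/2$ and is smaller than a sufficiently small absolute constant. Define
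\[
\delta=\frac1{8r},\qquad \eps_s=2^{-s}\eps_0,\qquad\theta_s=\eps_s^8,\qquad\Delta_s=\eps_s^4\qquad(s\ge0).
\]
For $\eps\le\eps_0$ we have $r\le\eps^{-56}$, so $r\,e^{-1/(28\eps)}$ is smaller than any fixed power of $\eps$ that we need.

Let $d$ be the least positive integer with $\theta_d\,n\le\eps_0$. We add bidders with zero valuations until there are $N=8r\eps_d^{-12}$ bidders. The number $N$ is polynomial in $n$ and $r$, and it makes all the counts below integers.

To \emph{draw} a bidder is to pick one of the $N$ bidders uniformly at random, independently of the past. A bidder's \emph{current valuation} is zero if she has been drawn before. Otherwise it is her valuation restricted to the unsold goods. Current valuations only decrease in the order $\preceq$. Unless stated otherwise, $F$ refers to the current valuations.

\section{A Price-Learning Algorithm}\label{s:learn}

The algorithm $\Learn(\eps,B)$ is shown in Figure~\ref{f:learn}. It sells nothing. It simulates two \emph{classes} of offers, where $\theta=\eps^8$.
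\begin{itemize}
\item Class $0$ has weight $\omega_0=\theta$. Its multiplier is uniform in $\Lambda=\{1+\eps^3,1+2\eps^3,\dots,1+\eps\}$.
\item Class $1$ has weight $\omega_1=\theta/256$. Its multiplier is $1+\eps$.
\end{itemize}
The output consists of price vectors $p^1,\dots,p^H$, budgets $\beta^0$ and $\beta^1$ that divide the supply between the classes, and a surcharge $P$ that keeps class $0$ within its budget.

\begin{figure}[t]
\hrule\medskip
\textbf{Input}: $\eps\in\{\eps_0,\dots,\eps_{d-1}\}$ and a supply vector $B\in[0,2]^M$.\\
\textbf{Parameters}: $\theta=\eps^8$, $h=\eps^5$, $H=hN$, $\eta=\eps/(2\theta)$.
\begin{enumerate}
\item Set $p^1=0$. For $t=1,\dots,H$, draw a bidder, and let $v$ be her current valuation just before the draw. For each class $c$, pick a multiplier $\lambda_c$ and let $T_c=D(\lambda_cv-p^t)$. For each $j\in T_c$, record a class-$c$ \emph{request} for $j$ with weight $\omega_c$ and \emph{height} $\partial_jv(T_c)$. Define $p^{t+1}$ by
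\[
\Big(1+\frac{\eta B_j}{N}\Big)p_j^{t+1}=p_j^t+\eta\sum_{c\,:\,j\in T_c}\omega_c\Big(p^t_j+\frac{\eps}{r}\,\partial_jv(T_c)\Big).
\]
\item For each good $j$, accept its requests in decreasing order of height, up to total weight $\kappa_j=(1+\eps)h(B_j+\eps)$. The last one may be accepted fractionally. Let $A^c_j$ be the accepted weight of class $c$, and set $\beta^c_j=(1+\eps)A^c_j/h+\eps$.
\item Let $u_1,\dots,u_N$ be the current valuations at this point. Repeat $H$ times: draw a bidder $i$, pick $t\in[H]$ and $\lambda\in\Lambda$ uniformly, and store the vector $\partial u_i(D(\lambda u_i-p^t))$. (The same $u_i$ is used if $i$ is drawn again in this step.) Let $P_j$ be twice the $k_j$-th largest stored value in coordinate $j$, where $k_j=\lceil h(\beta^0_j+\eps)/\theta\rceil+1$.
\end{enumerate}
\caption{\textsf{The algorithm $\Learn(\eps,B)$.}\label{f:learn}}
\medskip\hrule
\end{figure}

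Let $T_i^{t,\lambda}=D(\lambda u_i-p^t)$. In the next display, $t$ is uniform in $[H]$ and $\lambda$ is the multiplier of class $c$. The value and the load of class $c$ are
\[
V_c=\omega_c\sum_i\E_{t,\lambda}\big[u_i(T_i^{t,\lambda})\big],\qquad
L^c_j(x)=\omega_c\sum_i\Pr_{t,\lambda}\big[\partial_ju_i(T_i^{t,\lambda})>x\big].
\]
The \emph{overflow} is
\[
\Gamma=\sum_{c,j}\int_0^\infty\big(L^c_j(x)-\beta^c_j\big)^+dx .
\]
These are random variables determined by Steps 1 and 2. We put $V=\E[V_0+V_1]$. Throughout this section, expectations are conditional on the state at the start of the algorithm.

\begin{theorem}\label{t:learn}
The algorithm $\Learn(\eps,B)$ has the following properties.
\begin{enumerate}
\item[(a)] $\beta^0_j+\beta^1_j\le B_j+8\eps$ for every $j$.
\item[(b)] $V\ge(1-3\eps)F(\theta,B)$, where $F$ is evaluated at the start. Also $\E[\frac1H\sum_tB\cdot p^t]\le2V$.
\item[(c)] $\E[\Gamma]\le\eps^6V$ and $\E[P(M)]\le5\eps^5V$.
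\item[(d)] Condition on Steps 1 and 2. Let $i\in[N]$, $t\in[H]$ and $\lambda\in\Lambda$ be uniform, and independent of each other and of Step 3. For each good $j$, the probability that $j\in D(\lambda v'-p^t-P)$ for some $v'\preceq u_i$ is at most $(\beta^0_j+2\eps)/(\theta N)$.
\item[(e)] For the valuations $u_1,\dots,u_N$ and each class $c$, we have $F(\omega_c,\beta^c)\ge V_c-\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part (a).} We have $\beta^0_j+\beta^1_j\le(1+\eps)^2(B_j+\eps)+2\eps$, and $B_j\le2$.

\medskip\noindent\emph{Part (b).} Let $v_i^t$ be the current valuation of $i$ before iteration $t$ of Step 1. Define $\tilde V$ and $\tilde L^c_j$ like $V$ and $L^c_j$, but with $v_i^t$ in place of $u_i$. Each $u_i$ is either $v_i^t$ or zero. Given the history before iteration $t$, it equals $v_i^t$ with probability at least $1-h$. Hence
\[
(1-h)\tilde V\le V\le\tilde V\qquad\text{and}\qquad L^c_j\le\tilde L^c_j .
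\]
Let $W$ be the sum of $\omega_cv(T_c)$ over all iterations and both classes, so that $\E[W]=h\tilde V$. Let $U_t=\lambda_0v(T_0)-p^t(T_0)\ge0$ in iteration $t$.

Sum the price update over $t$ and $j$. Using $p^1=0$, inequality~\eqref{eq:rank} and $\lambda_c\le1+\eps$, we get
\begin{equation}\label{eq:tele}
\frac{p^{H+1}(M)}{\eta}+\frac1N\sum_{t=1}^HB\cdot p^t\le\sum_{t,c}\omega_c\big(p^t(T_c)+\eps v(T_c)\big)\le(1+2\eps)W-\theta\sum_tU_t.
\end{equation}
Taking expectations gives the second claim.

For the first claim, let $(O_i)$ attain $F(\theta,B)$. Since $\Pr[O_i\neq\emptyset]\le\theta$, given the history before iteration $t$ we have
\[
\theta\,\E[U_t]\ge\frac1N\sum_i\E\big[v_i^t(O_i)-p^t(O_i)\big]\ge\frac1N\Big(\sum_i\E[v_i^t(O_i)]-B\cdot p^t\Big).
\]
Each bidder is drawn in Step 1 with probability at most $h$. Substituting into~\eqref{eq:tele} yields $(1-h)F(\theta,B)\le(1+2\eps)\tilde V$, and the claim follows.

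\medskip\noindent\emph{Part (c), the overflow.} Fix a good $j$ and $x>0$. Let $y_t^c$ be the weight of class-$c$ requests for $j$ of height above $x$ in iteration $t$. Put $y_t=y_t^0+y_t^1$, $Y^c=\sum_ty_t^c$ and $Y=Y^0+Y^1$. We first bound $Y$, and then compare $Y^c$ with the load $L^c_j(x)$.

The price update implies
\[
\Big(1+\frac{\eta B_j}N\Big)\Big(p_j^{t+1}+\frac{\eps x}r\Big)\ge(1+\eta y_t)\Big(p_j^t+\frac{\eps x}r\Big).
\]
Since $\eta y_t\le\eps$, we have $\ln(1+\eta y_t)\ge\eta y_t/(1+\eps)$. Take logarithms, sum over $t$, and use $\eta\eps h=1/(2\eps)$. This gives
\[
Y-\kappa_j\le\frac{1+\eps}{\eta}\left(\ln\Big(1+\frac{r\,p_j^{H+1}}{\eps x}\Big)-\frac1{2\eps}\right).
\]
For $a\ge0$ and $z\ge1$ we have $\int_0^\infty(\ln(1+a/x)-z)^+dx=\int_z^\infty\frac{a\,dy}{e^y-1}\le2ae^{-z}$. By~\eqref{eq:tele}, $p^{H+1}(M)\le\eta(1+2\eps)W$. Therefore
\begin{equation}\label{eq:sample}
\sum_j\int_0^\infty(Y-\kappa_j)^+dx\le\frac{3r}{\eps}\,e^{-1/(2\eps)}\,W.
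\end{equation}

Now let $X^c=h\tilde L^c_j(x)-(1+\eps)Y^c$. Note that $h\tilde L^c_j(x)=\sum_ta_t$, where $a_t$ is the expectation of $y_t^c\in\{0,\omega_c\}$ given the preceding history. For $z=\eta(1+\eps)\omega_c\le\eps$ we have $1-e^{-z}\ge z/(1+z)\ge\eta\omega_c$. So the conditional expectation of $e^{-\eta(1+\eps)y_t^c}$ is at most $1-\eta a_t\le e^{-\eta a_t}$, and hence $\E[e^{\eta X^c}]\le1$. Also $\E[X^c]=-\eps h\,\E[\tilde L^c_j(x)]$. Together,
\[
\E\big[e^{\eta X^c}-1-\eta X^c\big]\le\eta\eps h\,\E[\tilde L^c_j(x)].
\]
The function $e^z-1-z$ is nonnegative, and it is at least $e^z/2$ for $z\ge2$. So the random variable on the left is at least $\frac12e^{1/(2\eps)}\eta(X^c-\eps h)^+$, and
\begin{equation}\label{eq:mart}
\E[(X^c-\eps h)^+]\le2\eps h\,e^{-1/(2\eps)}\,\E[\tilde L^c_j(x)].
\end{equation}

By the definition of $\beta^c_j$,
\[
h\big(L^c_j(x)-\beta^c_j\big)\le(X^c-\eps h)+(1+\eps)(Y^c-A^c_j).
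\]
The rejected requests of height above $x$ have total weight $(Y-\kappa_j)^+$, so $\sum_c(Y^c-A_j^c)^+\le(Y-\kappa_j)^+$. By~\eqref{eq:rank}, $\sum_{c,j}\int\E[\tilde L^c_j(x)]\,dx\le r\tilde V$. Combining these facts with~\eqref{eq:sample} and~\eqref{eq:mart},
\[
\E[\Gamma]\le\Big(2\eps r+\frac{4r}\eps\Big)e^{-1/(2\eps)}\,\tilde V\le\eps^6V.
\]

\medskip\noindent\emph{Part (c), the surcharge.} Condition on Steps 1 and 2. We have $P_j>2x$ exactly when at least $k_j$ stored values in coordinate $j$ exceed $x$. Their number is $\mathrm{Bin}(H,\rho)$, with mean $H\rho=\eps^{-3}L^0_j(x)$.

Suppose that $L^0_j(x)\le\beta^0_j+\eps/2$. Then the mean is at most $\mu=\eps^{-3}(\beta^0_j+\eps/2)\le3\eps^{-3}$, and $k_j-1\ge\mu+y$ for $y=\eps^{-2}/2$. By the Chernoff bound,
\[
\Pr[\mathrm{Bin}(H,\rho)\ge k_j]\le H\rho\cdot\Pr[\mathrm{Bin}(H-1,\rho)\ge k_j-1]\le H\rho\,e^{-y^2/(2\mu+y)}\le H\rho\,e^{-1/(28\eps)}.
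\]
In the remaining case we bound the probability by $1$. So in both cases
\[
\Pr[P_j>2x]\le\eps^{-3}e^{-1/(28\eps)}L^0_j(x)+\frac2\eps\big(L^0_j(x)-\beta^0_j\big)^+.
\]
Integrating gives $\E[P(M)]\le2\eps^{-3}e^{-1/(28\eps)}rV+\frac4\eps\E[\Gamma]\le5\eps^5V$.

\medskip\noindent\emph{Part (d).} Suppose that $j\in S=D(\lambda v'-p^t-P)$. By minimality $\lambda\,\partial_jv'(S)>P_j$, and by Lemma~\ref{l:mono} $S\sse T_i^{t,\lambda}$. Hence $\partial_ju_i(T_i^{t,\lambda})>P_j/2$. This marginal and the $H$ stored values are independent and identically distributed. It is therefore strictly larger than the $k_j$-th largest of them with probability at most $k_j/(H+1)\le(\beta^0_j+2\eps)/(\theta N)$.

\medskip\noindent\emph{Part (e).} With probability $\omega_c$, give bidder $i$ the bundle $T_i^{t,\lambda}$ for a random class-$c$ offer. Otherwise give her nothing. The total value is $V_c$. Every good in such a bundle has a positive marginal, so the total probability of good $j$ is $L^c_j(0)$.

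If this exceeds $\beta^c_j$, delete $j$ from the outcomes in which its marginal is smallest, until the total is $\beta^c_j$. The deleted occurrences with marginal above $x$ have total probability $(L^c_j(x)-\beta^c_j)^+$. By~\eqref{eq:sup}, all deletions together cost at most $\Gamma$.
\end{proof}

\section{A Truthful Mechanism for Thick Markets}\label{s:thick}

The main result of this section is the following.

\begin{theorem}\label{t:thick}
The mechanism of Figure~\ref{f:thick} is universally truthful and has expected welfare at least $\delta\big(F(\theta_0,\one)/2-\eps_0\LP\big)$, where $F$ refers to the original instance.
\end{theorem}

A call at level $s$ learns prices and sells briefly to class $0$, which has enough slack to survive a short period of sales. It then hands the budget of class $1$ to the next level. That level works with a smaller value of $\theta$ and relearns its prices sixteen times as often.

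\begin{figure}[t]
\hrule\medskip
\textbf{Mechanism}: call $\Sell(0,\one)$ a total of $1/\Delta_0$ times.

\smallskip
\textbf{Procedure} $\Sell(s,B)$: if $s=d$, do nothing. Otherwise:
\begin{enumerate}
\item Run $\Learn(\eps_s,B)$.
\item Repeat $\delta\Delta_s\theta_sN$ times: draw a bidder, and let $v$ be her current valuation just before the draw. Pick $t\in[H]$ and $\lambda\in\Lambda$ uniformly. Sell her $S=D(\lambda v-p^t-P)$ at price $(p^t+P)(S)/\lambda$.
\item Call $\Sell(s+1,\beta^1)$ sixteen times.
\end{enumerate}
\caption{\textsf{The recursive posted-price mechanism for thick markets.}\label{f:thick}}
\medskip\hrule
\end{figure}

The draws do not depend on the reports, and a bidder's report is not read before she is first drawn. If this happens inside $\Learn$, she never receives anything. Otherwise she buys a best bundle of unsold goods at posted prices, and gets nothing in later draws. So the mechanism is feasible and universally truthful.

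By Theorem~\ref{t:learn}(a), every supply vector is at most $1+16\eps_0$ in each coordinate, so all calls to $\Learn$ are legal. We next bound the damage that one call does to the market.

\begin{lemma}\label{l:damage}
Consider a call $\Sell(s,B)$, including its recursive calls. Condition on the history up to its start, or up to the end of Step 2 of its own run of $\Learn$. Then each good $j$ is sold during the call with probability at most $\delta\Delta_s(B_j+20\eps_s)$. Moreover, for every bidder and bundle, the current value of the bundle drops during the rest of the call by at most a $\Delta_s/3$ fraction in expectation.
\end{lemma}
\begin{proof}
We prove the first claim by downward induction on $s$. It is trivial for $s=d$. By Theorem~\ref{t:learn}(d), Step 2 of $\Sell$ sells $j$ with probability at most $\delta\Delta_s(\beta^0_j+2\eps_s)$. The recursive calls add at most
\[
16\,\delta\Delta_{s+1}(\beta^1_j+20\eps_{s+1})=\delta\Delta_s(\beta^1_j+10\eps_s).
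\]
Now apply Theorem~\ref{t:learn}(a).

In particular, each good is sold with probability at most $2\delta\Delta_s$. A call at level $s'$ itself makes at most $3\eps_{s'}\Delta_{s'}N$ draws, and our call contains $\Delta_s/\Delta_{s'}$ of these for each $s'\ge s$. So a given bidder is drawn with probability at most $6\eps_s\Delta_s$. By~\eqref{eq:rank} and~\eqref{eq:sup}, the expected fraction lost is at most $2r\delta\Delta_s+6\eps_s\Delta_s\le\Delta_s/3$.
\end{proof}

\begin{proposition}\label{p:rec}
Given the history before it, a call $\Sell(s,B)$ produces expected welfare at least
\[
\delta\Delta_s\big((1-14\eps_s)F(\theta_s,B)-\eps_0\LP\big),
\]
where $F$ is evaluated at the start of the call.
\end{proposition}
\begin{proof}
We use downward induction on $s$. For $s=d$ we have $F(\theta_d,B)\le\theta_d\,n\,\LP\le\eps_0\LP$, so there is nothing to prove. Let $s<d$, and omit the subscript $s$.

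Consider one sale in Step 2, to bidder $i$ with offer $(t,\lambda)$. If $\lambda$ is not the smallest element of $\Lambda$, apply Lemma~\ref{l:robust} with $\sigma=\eps^3$, $v=u_i$, $C=p^t$, and $v'$ her current valuation. The bundle $T$ of that lemma is $T_i^{t,\lambda-\sigma}$. If $\lambda$ is the smallest element, bound the value of the sale by zero.

Multiply by $\theta$, sum over $i$, and average over $(t,\lambda)$. We treat the three resulting terms in turn.
\begin{itemize}
\item The multiplier $\lambda-\sigma$ ranges over $\Lambda\sm\{1+\eps\}$. The missing multiplier has probability $\eps^2$ and is the multiplier of class $1$. So the terms $v(T)$ add up to $V_0-256\eps^2V_1$.
\item By Lemma~\ref{l:damage}, the terms $v(T)-v'(T)$ add up to at most $\Delta V_0/3$ in expectation.
\item The terms $\min\{P_j,\partial_jv(T)\}$ add up to at most $\sum_j\int_0^{P_j}L^0_j(x)\,dx\le2P(M)+\Gamma$. By Theorem~\ref{t:learn}(c), this has expectation at most $11\eps^5V$.
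\end{itemize}
There are $\delta\Delta\theta N$ sales, each to a uniformly random bidder. So Step 2 produces expected welfare at least
\[
\delta\Delta\Big(\E[V_0]-256\eps^2V-\frac2{\eps^3}\Big(\frac{\eps^4}3+11\eps^5\Big)V\Big)\ge\delta\Delta\big(\E[V_0]-\eps V\big).
\]

Next, note that $\omega_1=\theta_{s+1}$. By Theorem~\ref{t:learn}(e) and Lemma~\ref{l:damage}, the expectation of $F(\theta_{s+1},\beta^1)$ at the start of each recursive call is at least $(1-\Delta/3)\E[(V_1-\Gamma)^+]$. By induction, the sixteen calls produce at least
\[
\delta\Delta\Big((1-7\eps)(1-\Delta/3)\,\E[(V_1-\Gamma)^+]-\eps_0\LP\Big)\ge\delta\Delta\big(\E[V_1]-8\eps V-\eps_0\LP\big).
\]
The total is at least $\delta\Delta((1-9\eps)V-\eps_0\LP)$, and Theorem~\ref{t:learn}(b) completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:thick}]
Fix an optimal solution for $F(\theta_0,\one)$ on the original instance. By Lemma~\ref{l:damage}, at the start of each of the $1/\Delta_0$ top-level calls it retains at least $2/3$ of its value in expectation. Sum Proposition~\ref{p:rec} over these calls, and use $\frac23(1-14\eps_0)\ge\frac12$.
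\end{proof}

\section{A Truthful Mechanism for Thin Markets}\label{s:thin}

The next theorem covers the instances on which Theorem~\ref{t:thick} is weak. In this section $\eps=\eps_0$ and $\theta=\theta_0=r^{-1/7}$. The quantity $V$ refers to the run of $\Learn(\eps,\one)$ on the original instance.

\begin{theorem}\label{t:thin}
The mechanism of Figure~\ref{f:thin} is universally truthful. For some $\delta'\in[\delta/2,\delta]$, its expected welfare is at least $\delta'(\LP/25-6V)$.
\end{theorem}

\subsection{Description of the Mechanism}

Learned base prices confine each bidder $i$ to an \emph{envelope} $\bar T_i$. A few bidders become \emph{buyers}, spread over $R$ rounds. We call one buyer \emph{earlier} or \emph{later} than another if her round is strictly earlier or later.

Each buyer first chooses a tentative bundle. She may take goods from the tentative bundles of earlier buyers, at $R$ times the value that this destroys. Her final bundle is chosen under an additional charge, computed from the envelopes of the later buyers. This charge makes her give up every good that they take. It depends on the envelopes and not on the later tentative bundles, so her own report cannot affect it.

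\begin{figure}[t]
\hrule\medskip
\textbf{Parameters}: $R=\theta^{-3}$, $z=N/(8R)$, $a=R/(2r)$.
\begin{enumerate}
\item Run $\Learn(\eps,\one)$, and let $I$ be the set of bidders it did not draw. Independently for each $i$, pick $t_i\in[H]$ and $\lambda_i\in\{1+\theta,1+2\theta,\dots,2\}$ uniformly. For $i\in I$ set
\[
b_i=2(p^{t_i}+P),\qquad\bar T_i=D(2v_i-b_i),\qquad\bar q_i=\partial v_i(\bar T_i).
\]
\item Put each member of $I$ into a set $U$ independently with probability $1/2$. Independently for each $k\in I\sm U$, let $Q_k$ be a uniformly random subset of $U$. Solve the configuration linear program for the bidders $Q_k\cup\{k\}$, by a rule that depends only on this set and its reports. Sample a bundle $O_k$ from $k$'s part of the solution, and set $o_k=\partial v_k(O_k)$. Declare the members of $I\sm U$ \emph{free}.
\item For $\ell=1,\dots,R$:
\begin{enumerate}
\item Each free bidder independently becomes a buyer of round $\ell$ with probability $\delta/R$, and then is no longer free.
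\item Pick $Z\in\{z,\dots,2z-1\}$ uniformly and draw bidders $k_1,\dots,k_Z$. Set $\pi_\ell=a\sum_{y=1}^Zo_{k_y}$, reading $o_k$ as zero if $k$ was not free at the start of (b). Afterwards the drawn bidders are no longer free.
\end{enumerate}
\item For $\ell=1,\dots,R$ and each buyer $i$ of round $\ell$, let $T_i=D(\lambda_iv_i-C_i)$, where
\[
C_i(S)=b_i(S)+\pi_\ell(S)+R\sum_{k\text{ earlier than }i}\big(v_k(T_k)-v_k(T_k\sm S)\big).
\]
\item For each buyer $i$, let $X_i$ be the union of the envelopes of the other buyers of her round, and let $P^i=\frac4R\sum_{k\text{ later than }i}\bar q_k$. Sell her
\[
S_i=D\big(\lambda_iv_i(\,\cdot\sm X_i)-C_i-P^i\big)\qquad\text{at price}\quad (C_i+P^i)(S_i)/\lambda_i .
\]
\end{enumerate}
\caption{\textsf{The mechanism for thin markets. Only buyers receive goods or pay.}\label{f:thin}}
\medskip\hrule
\end{figure}

Each $C_i$ is a cost, because the valuations are monotone and supermodular. Lemma~\ref{l:mono} gives $S_i\sse T_i\sse\bar T_i$, and minimality gives $S_i\cap X_i=\emptyset$.

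\begin{proposition}\label{p:feas}
The mechanism is universally truthful, and the bundles $S_i$ are disjoint.
\end{proposition}
\begin{proof}
The roles of the bidders depend only on the coins. Fix a buyer $i$. The base prices and the vectors $\pi_\ell$ depend only on reports of non-buyers. The envelope of another buyer depends only on her own report and her base prices. The tentative bundle of an earlier buyer depends only on her own report and those of non-buyers and of still earlier buyers. So $C_i$, $X_i$ and $P^i$ do not depend on $i$'s report, and $S_i$ is a best bundle in a fixed menu.

If $i$ and $k$ are distinct buyers of the same round, then $S_k\sse\bar T_k\sse X_i$, so $S_i$ and $S_k$ are disjoint. Now let $k$ be later than $i$, and put $Y=S_i\cap T_k$. It suffices to show that $Y=\emptyset$. We have
\begin{align*}
2\bar q_k(Y)&\ge\lambda_k\big(v_k(T_k)-v_k(T_k\sm Y)\big)\ge C_k(T_k)-C_k(T_k\sm Y)\\
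&\ge R\big(v_i((T_i\sm T_k)\cup Y)-v_i(T_i\sm T_k)\big)\ge R\big(v_i(S_i)-v_i(S_i\sm Y)\big).
\end{align*}
The first inequality follows from~\eqref{eq:sup}, and the second from the optimality of $T_k$. The third keeps only the term of $i$ in $C_k$. The last is supermodularity, since $S_i\sm Y\sse T_i\sm T_k$.

Hence $\lambda_i(v_i(S_i)-v_i(S_i\sm Y))\le\frac4R\bar q_k(Y)\le P^i(Y)$. So $S_i\sm Y$ is also a maximizer in Step 5, and $Y=\emptyset$ by minimality.
\end{proof}

\subsection{Analysis of the Mechanism}

Given $I\sm U$, the choices in Step 3 are independent of everything else in Steps 1 and 2. Each member of $I\sm U$ becomes a buyer with the same probability $\delta'\le\delta$. Step 3 makes at most $2zR=N/4$ draws, so in every round she is still free with probability at least $1/2$. Hence $\delta'\ge\delta/2$.

We first bound the size of the envelopes and their overlap.

\begin{lemma}\label{l:env}
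$\E\big[\sum_{i\in I}v_i(\bar T_i)\big]\le V/\theta$ and $\E\big[\sum_{i\ne k\in I}\bar q_k(\bar T_i)\big]\le2rV/\theta^2$.
\end{lemma}
\begin{proof}
Let $\hat T_k=D(u_k-p^{t_k})$, which does not depend on Step 3 of $\Learn$. Lemma~\ref{l:mono} gives $\hat T_k\sse T_k^{t_k,\lambda}$ for all $\lambda\in\Lambda$, so $\E[\sum_ku_k(\hat T_k)]\le V/\theta$. For $k\in I$ we have $u_k=v_k$ and $\bar T_k=D(v_k-p^{t_k}-P)\sse\hat T_k$. This proves the first bound, and it shows that $\bar q_k\le\partial u_k(\hat T_k)$.

Now condition on $t_k$ and on Steps 1 and 2 of $\Learn$, which fixes $\partial u_k(\hat T_k)$. For $i\in I$ and all $\lambda\in\Lambda$ we have $\bar T_i\sse D(\lambda u_i-p^{t_i}-P)$. By Theorem~\ref{t:learn}(d), the expected number of $i\in I\sm\{k\}$ with $j\in\bar T_i$ is at most $(\beta^0_j+2\eps)/\theta\le2/\theta$. The second bound now follows from~\eqref{eq:rank}.
\end{proof}

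The bundles $O_k$ serve as a benchmark for the buyers and also determine the prices $\pi_\ell$. Let $G=\E[\sum_{k\in I\sm U}v_k(O_k)]$.

\begin{lemma}\label{l:bench}
\begin{enumerate}
\item[(a)] $G\ge(1-2h)\LP/2$.
\item[(b)] Given Step 1, $\sum_k\Pr[k\in I\sm U,\ j\in O_k]\le2$ for every good $j$.
\item[(c)] $\E\big[\sum_{k\ne k'\in I\sm U}o_{k'}(O_k)\big]\le4rG$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition on Step 1, and let $Q$ be a fresh uniformly random subset of $U$. The pairs of events $(k\in U,\ k\in Q)$ are independent across $k\in I$. So for any function $g$,
\begin{equation}\label{eq:swap}
\E\big[\one[k\notin U]\,g(Q\cup\{k\})\big]=\frac{\Pr[k\notin U]}{\Pr[k\in Q]}\ \E\big[\one[k\in Q]\,g(Q)\big],
\end{equation}
and the ratio of probabilities is $2$.

Let $g$ be the value of $k$ in the linear program for the given set of bidders, and sum over $k$. This shows that $G$ is twice the expected value of the program for $Q$. Each bidder belongs to $I$ with probability at least $1-2h$, and then to $Q$ with probability $1/4$. This gives (a). Taking $g$ to be the probability that $k$ receives $j$ gives (b).

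For (c), condition also on the event $k'\notin U$, on $Q_{k'}$ and on $O_{k'}$. The pairs of events above remain independent, so~\eqref{eq:swap} still applies. For $k\in Q_{k'}$ its left side is zero. For any other $k\ne k'$ we have $\Pr[k\in U]=1/3$, so the ratio is $(2/3)/(1/6)=4$. Thus each good lies in $O_k$ for at most $4$ bidders $k\ne k'$ in expectation. Finally, $o_{k'}(M)\le r\,v_{k'}(O_{k'})$ by~\eqref{eq:rank}.
\end{proof}

For a buyer $i$ and a bidder $k\in I\sm U$, define
\[
T_i^k=D(\lambda_iv_i-C_i-a\,o_k)\sse T_i,\qquad
\phi(i,k)=R\big(v_i(T_i)-v_i(T_i^k)\big)+o_k(T_i^k).
\]
The quantity $\phi(i,k)$ bounds the loss that $i$ causes to $k$, if $k$ gives up the goods of $T_i^k$ and pays to displace $i$ from the others. The key step is that the total loss to later buyers is comparable to $i$'s own value.

\begin{lemma}\label{l:harm}
Let $i$ be a buyer of round $\ell$. Given all choices up to and including Step 3(a) of round $\ell$,
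\[
\E\Big[\sum_{k\text{ later than }i}\phi(i,k)\Big]\le\theta\,v_i(\bar T_i)+4\,\E[v_i(T_i)].
\]
\end{lemma}
\begin{proof}
The conditioning fixes $\lambda_i$ and $C_i-\pi_\ell$. Extend the draws of round $\ell$ to an infinite sequence $k_1,k_2,\dots$, again reading $o_k$ as zero for bidders who are not free. Let $T(y)$ be the tentative bundle that $i$ would choose if $\pi_\ell$ were formed from the first $y$ draws. Then $T_i=T(Z)$, and $\bar T_i\supseteq T(1)\supseteq T(2)\supseteq\cdots$.

Every later buyer is free at this point. Whatever the draws of round $\ell$ are, a free bidder becomes a later buyer with probability at most $\delta$. Since $k_{Z+1}$ is uniform over the $N$ bidders, the expectation in the lemma is at most
\[
\delta N\cdot\E\Big[R\big(v_i(T(Z))-v_i(T(Z+1))\big)+o_{k_{Z+1}}(T(Z+1))\Big].
\]
The variable $Z$ is uniform over $z$ consecutive values. So the first term telescopes, and its expectation is at most $R\,v_i(\bar T_i)/z$.

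For the second term, note that $T(y)$ is a symmetric function of $k_1,\dots,k_y$. The cost of $T(y)$ is at most $\lambda_iv_i(T(y))$, since the empty bundle is available. Hence
\[
a\,y\,\E\big[o_{k_y}(T(y))\big]=\E\Big[a\sum_{y'\le y}o_{k_{y'}}(T(y))\Big]\le2\,\E[v_i(T(y))].
\]
Taking $y=Z+1$ bounds the second term by $2\E[v_i(T_i)]/(az)$. It remains to note that $\delta NR/z=R^2/r=\theta$ and $2\delta N/(az)=4$.
\end{proof}

\begin{proposition}\label{p:tent}
The expected tentative welfare $\tilde W=\E[\sum_{\text{buyers }i}v_i(T_i)]$ is at least $\delta'(\LP/25-2V)$.
\end{proposition}
\begin{proof}
Let $k$ be a buyer of round $\ell$. Let $O'_k$ be $O_k$ without the goods of the sets $T_i^k$, over all earlier buyers $i$. Then $T_i\sm O'_k\supseteq T_i^k$ for each such $i$. By the optimality of $T_k$ and by~\eqref{eq:sup},
\[
2v_k(T_k)\ge v_k(O'_k)-C_k(O'_k)\ge v_k(O_k)-b_k(O_k)-\pi_\ell(O_k)-\sum_{i\text{ earlier than }k}\phi(i,k).
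\]
Sum over the buyers and take expectations. The four terms on the right contribute as follows.
\begin{itemize}
\item The values $v_k(O_k)$ contribute $\delta'G$.
\item By Lemma~\ref{l:bench}(b) and Theorem~\ref{t:learn}(b),(c), the base prices cost at most
\[
4\delta'\,\E\Big[\frac1H\sum_tp^t(M)+P(M)\Big]\le9\delta'V.
\]
\item Given that $k$ is a buyer of round $\ell$, the expectation of $\pi_\ell$ is at most $\frac{2za}N\sum_{k'\ne k}o_{k'}$. Since $2za/N=1/(8r)$, Lemma~\ref{l:bench}(c) shows that these prices cost at most $\delta'G/2$.
\item By Lemmas~\ref{l:harm} and~\ref{l:env}, the terms $\phi(i,k)$ cost at most $\delta'V+4\tilde W$.
\end{itemize}
Hence $6\tilde W\ge\delta'(G/2-10V)$, and the claim follows from Lemma~\ref{l:bench}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:thin}]
By Propositions~\ref{p:feas} and~\ref{p:tent}, it remains to compare the final bundles with the tentative ones. For a buyer $i$, let $T_i^-=D((\lambda_i-\theta)v_i-C_i)\sse\bar T_i$. Lemma~\ref{l:robust} with $\sigma=\theta$, together with~\eqref{eq:sup}, gives
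\[
v_i(S_i)\ge v_i(T_i^-)-\frac2\theta\big(\bar q_i(X_i)+P^i(\bar T_i)\big).
\]
The multiplier $\lambda_i$ is independent of $C_i$ and $\bar T_i$, and it is uniform over $1/\theta$ values at spacing $\theta$. By telescoping, the average of $v_i(T_i)-v_i(T_i^-)$ over $\lambda_i$ is at most $\theta\,v_i(\bar T_i)$. By Lemma~\ref{l:env}, these differences add up to at most $\delta'V$ in expectation.

Two given bidders $i\neq k$ are buyers of the same round with probability at most $\delta'\delta/R$. They are buyers with $k$ later than $i$ with probability at most $\delta'\delta$. By Lemma~\ref{l:env}, the remaining terms add up in expectation to at most
\[
\frac2\theta\cdot\frac{5\delta'\delta}R\cdot\frac{2rV}{\theta^2}=\frac52\,\delta'V.
\]
So the expected welfare is at least $\tilde W-\frac72\delta'V\ge\delta'(\LP/25-6V)$.
\end{proof}

\section{A Truthful $O(r)$-Approximation Mechanism}\label{s:main}

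\begin{proof}[Proof of Theorem~\ref{t:main}]
Run the mechanism of Figure~\ref{f:thick} or that of Figure~\ref{f:thin}, each with probability $1/2$. The result is universally truthful.

Let $F_0=F(\theta_0,\one)$ on the original instance, and let $V$ be as in Section~\ref{s:thin}. In that run of $\Learn$, all budgets are at most $2$. Halving all probabilities in a solution shows that $F(\omega_c,\beta^c)\le2F_0$. By Theorem~\ref{t:learn}(c) and (e), $V-2\eps_0^6V\le4F_0$, and so $V\le5F_0$.

If $F_0\le\LP/1500$, then Theorem~\ref{t:thin} gives expected welfare at least $\delta'\LP/50\ge\delta\,\LP/100$. Otherwise Theorem~\ref{t:thick} gives at least $\delta(1/3000-\eps_0)\LP\ge\delta\,\LP/4000$. In both cases the combined mechanism has expected welfare at least
\[
\frac{\delta\,\LP}{8000}=\frac{\LP}{64000\,r}.
\]
Here $r$ exceeds the original rank by at most a constant factor.

Finally, consider the running time. Both mechanisms make $O(N)$ draws, and the recursion of Figure~\ref{f:thick} has $O(\eps_d^{-4})$ calls. They maximize polynomially many supermodular functions and solve at most $N$ configuration linear programs. As usual, we count sampling from an explicit rational distribution as one step. The budgets are dyadic rationals of polynomial length, and each price update adds polynomially many bits. So the running time is polynomial.
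\end{proof}

\begin{remark}
The proof never uses the hypergraph representation. Theorem~\ref{t:main} therefore holds, with value queries alone, for all monotone supermodular valuations that satisfy~\eqref{eq:rank}. The guarantee is also relative to the configuration linear program, and not only to the best integral allocation.
\end{remark}

\begin{remark}
We have not optimized the constant $c$, and it is very large, mainly because small ranks are rounded up. Theorem~\ref{t:main} shows that the best truthful polynomial-time ratio is $\Theta(r)$, assuming $NP\not\sse BPP$. It does not show that a truthful mechanism can achieve exactly the ratio $r$ of the algorithm in~\cite{ABDR}, and we leave that question open.
\end{remark}

\end{document}
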